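\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{protocol}[theorem]{Protocol}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\poly}{\mathsf{poly}}

\begin{document}
\title{A Product Theorem for Two-Server PIR:\\ Polylogarithmic Upload with Subpolynomial Download}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how short the queries of an information-theoretic two-server private information retrieval (PIR) scheme can be when its answers are subpolynomial in the database size $N$. The best total communication, due to [Ball, Podolskii, Prior, 2026], is $(\log N)^{O(\log\log N)}$, and in that scheme the queries themselves have superpolylogarithmic length.

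First, we prove a product theorem. Any linear two-server scheme for a small database, over any finite field, can be used as a black box to build a scheme for a much larger one. The number of servers stays two, and the query length grows only linearly with the length of the index. The proof expands the database in rational functions whose poles lie outside the domain, and multiplies many small schemes along the edges of a disperser.

Second, we derive a full trade-off. For every $R\ge 2$ there is a perfectly private two-server scheme with upload $2^{O(\log^2R)}\log N$ and download $2^{O(\log^2R)}N^{1/R}$. In particular, for every fixed $\gamma>0$, upload $(\log N)^{1+\gamma}$ suffices for download $N^{2^{-\Omega(\sqrt{\log\log N})}}$.

Finally, we draw two further consequences:
\begin{itemize}
\item For every fixed $t$, polylogarithmic upload and download $N^{o(1)}$ are possible with $t+1$ servers of which any $t$ may collude.
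\item To rule out linear two-server PIR with polylogarithmic communication, it is enough to prove a lower bound for schemes with upload $O(\log N)$.
\end{itemize}
We do not obtain polylogarithmic \emph{total} communication, which remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Private information retrieval lets a client read one record of a replicated database while each server learns nothing about which record was read~\cite{CGKS98}. The two-server case is the most basic one, and it has been a testing ground for algebraic ideas in cryptography and coding theory for three decades.

In this problem two servers, $\A$ and $\B$, hold a function $f:\{0,1\}^n\to\{0,1\}$, viewed as a database of $N=2^n$ bits. A client holding $x$ sends one query to each server and recovers $f(x)$ from the two answers. The distribution of each query must be independent of $x$. We call the length of a query the \emph{upload} and the length of an answer the \emph{download}.

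The original scheme of~\cite{CGKS98} has total communication $O(N^{1/3})$. Building on the matching vector codes of~\cite{Yek08,Efr12}, Dvir and Gopi~\cite{DG16} lowered this to $2^{O(\sqrt{n\log n})}$. Very recently Ball, Podolskii and Prior~\cite{BPP26} reached $2^{O(\log^2n)}$, and asked whether $\poly(n)$ is possible. Our goal here is to bring the upload down to $\poly(n)$, and even to $n^{1+o(1)}$, while the download stays subpolynomial in $N$.

\subsection{Upload versus download}

The two directions of communication play different roles. The upload is the logarithm of the number of possible queries. It therefore determines the size of the table that a server must store in order to answer by a single look-up~\cite{BIM04,HR26}.

Schemes with upload $O(n)$ are classical. Those based on low-degree polynomials achieve download $N^{1/2+\epsilon}$~\cite{DIO01,BI01}, and the later two-server schemes of this family, such as~\cite{WY07}, do not go below $N^{1/3}$. The schemes of~\cite{DG16,BPP26} have download $N^{o(1)}$, but their upload is superpolynomial in $n$. The construction of~\cite{BPP26} proceeds in stages. Each stage multiplies the upload by $\poly(n)$ and lowers the degree of a remainder term by a constant factor. So stopping it while the upload is still $\poly(n)$ leaves download $N^{\epsilon}$, for a constant $\epsilon>0$.

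Our main result, Theorem~\ref{thm:main}, says that for every $R\ge2$ one can have
\begin{equation}\label{eq:tradeoff}
\text{upload }\ n\cdot 2^{O(\log^2R)}\qquad\text{and}\qquad\text{download }\ 2^{\,n/R+O(\log^2R)}.
\end{equation}
For $R=n$ this is the bound of~\cite{BPP26}. For smaller $R$, the overhead in the upload depends on $R$ alone and not on the size of the database. Taking $R$ as large as a budget of $n^{1+\gamma}$ bits allows, we get (Example~\ref{ex:polylog})
\begin{equation}\label{eq:polylog}
\text{upload }\ (\log N)^{1+\gamma}\qquad\text{and}\qquad\text{download }\ N^{2^{-\Omega(\sqrt{\log\log N})}}.
\end{equation}

\subsection{Multiplying schemes without multiplying servers}

Equation~\eqref{eq:tradeoff} follows from a general statement, Theorem~\ref{thm:product}. It turns a linear scheme for indices of $2s$ bits into one for indices of $ks$ bits, at a cost in upload that is linear in $k$.

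The natural attempt is to split the index into $k$ blocks and take a tensor product. In each block the desired value is a sum $\alpha+\beta$, with one summand coming from each server. The product of $k$ such sums has $2^k$ terms. Almost all of them mix the two servers, and so this approach seems to need $2^k$ servers.

We arrange that every mixed term can be handled by one server. The client splits $x=z\oplus y$, gives $z$ to $\A$, and gives $y$ to $\B$. Each block $z_i$ or $y_j$ is regarded as an element of a small subset $D$ of a field. We expand $f(z\oplus y)$ in the functions
\[
W_{\sigma,\tau}=\prod_{i=1}^k\frac1{z_i-\sigma_i}\ \prod_{j=1}^k\frac1{y_j-\tau_j},
\]
whose poles $\sigma_i,\tau_j$ lie outside $D$. Running the small scheme on the pair $(z_i,y_j)$, and clearing denominators, gives an identity
\begin{equation}\label{eq:intro-unity}
(z_i-\sigma_i)(y_j-\tau_j)\,\alpha+(z_i-\sigma_i)(y_j-\tau_j)\,\beta=1 .
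\end{equation}
This identity has two useful features.

First, each summand is $1$ minus the other. Hence \emph{either} server can express both summands, up to a small space of coefficients that the client knows.

Second, multiplying $W_{\sigma,\tau}$ by the first summand cancels the pole at $y_j$. What remains is a low-degree polynomial in $y_j$, and $\A$ can describe it briefly without knowing $y_j$. In the same way, the second summand cancels the pole at $z_i$ for the benefit of $\B$.

We multiply the identities~\eqref{eq:intro-unity} over the edges $(i,j)$ of a sparse bipartite disperser and expand. Every resulting term cancels either almost all of the poles in $y$ or almost all of the poles in $z$. We give it to $\A$ in the first case and to $\B$ in the second.

\paragraph{Relation to earlier techniques}
Sharing the index, and assigning each term of an expansion to a server that can describe it cheaply, goes back to~\cite{BGKL03,BI01}. A decomposition into a part that one server computes and a low-dimensional remainder is also the backbone of~\cite{BPP26}, whose scheme we use as a black box. Division by $z-\sigma$, for a point $\sigma$ outside the evaluation domain, is the quotienting operation of~\cite{BGKS20}. Multiplying identities such as~\eqref{eq:intro-unity} is the standard way to show that products of comaximal ideals are comaximal.

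\subsection{Colluding servers and lower bounds}

A scheme with short queries composes well with itself, because the table of all answers of one server is a database of manageable size. In Section~\ref{sec:collusion} we use this to tolerate any $t$ colluding servers out of $t+1$, still with upload $(\log N)^{1+\gamma}$ and download $N^{o(1)}$.

The product theorem can also be read in the opposite direction. If linear schemes with total communication $\poly(n)$ exist, then the factor $2^{O(\log^2R)}$ in~\eqref{eq:tradeoff} can be replaced by $\poly(R)$. So a superpolynomial lower bound on that factor, for fixed $R$ and growing $n$, would rule out such schemes (Corollary~\ref{cor:transfer}).

\paragraph{What we do not prove}
Our results do not improve the total communication of~\cite{BPP26}. The download in~\eqref{eq:polylog} is subpolynomial but far from polylogarithmic, so their question is answered here only for the upload.

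\paragraph{Organization of the rest of the paper}
Section~\ref{sec:prelim} defines linear schemes and collects the tools we need. Section~\ref{sec:product} proves the product theorem. Section~\ref{sec:tradeoff} derives the trade-offs, and Section~\ref{sec:collusion} treats colluding servers. Two routine proofs are deferred to Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. For a statement $P$, the bracket $[P]$ equals $1$ if $P$ holds and $0$ otherwise. We write $K^X$ for the space of functions from $X$ to a field $K$.

\paragraph{Linear schemes}
All our two-server schemes have the following form.

\begin{definition}[Linear scheme]\label{def:scheme}
Let $K$ be a finite field and $X$ a finite set. A \emph{scheme over $K$ for $X$}, with \emph{upload} $G$ and \emph{answer length} $L$, consists of a finite probability space $\Omega$ and, for each $S\in\{\A,\B\}$, three maps
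\[
q_S:X\times\Omega\to\{0,1\}^G,\qquad \ell_S:X\times\Omega\to K^L,\qquad a_S:\{0,1\}^G\times K^X\to K^L,
\]
where $a_S$ is linear in its second argument. We require:
\begin{itemize}
\item \textbf{Correctness.} For all $f\in K^X$, $x\in X$ and $\omega\in\Omega$,
\[
f(x)=\sum_{S\in\{\A,\B\}}\big\langle \ell_S(x,\omega),\ a_S(q_S(x,\omega),f)\big\rangle .
\]
\item \textbf{Privacy.} For each $S$, the distribution of $q_S(x,\omega)$ over $\omega\in\Omega$ does not depend on $x$.
\end{itemize}
The scheme has \emph{width} at most $w$ if, for each $S$, there are $w$ functions $X\times\Omega\to K$ whose span contains the constant $1$ and every coordinate of $\ell_S$.
\end{definition}

The width is always at most $L+1$. A scheme retrieves bits by regarding them as elements of $K$, and its download is $L\lceil\log|K|\rceil$ bits. A scheme for $X$ serves any smaller database as well, after padding with zeros.

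\begin{lemma}[Change of field]\label{lem:field}
Let $E$ be an extension of $K$ of degree $m$.
\begin{enumerate}
\item A scheme over $K$ gives a scheme over $E$ with the same upload and answer length, and no larger width.
\item A scheme over $E$ with answer length $L$ gives a scheme over $K$ with the same upload and answer length $mL$.
\end{enumerate}
\end{lemma}

The proof appears in Appendix~\ref{sec:appendix}.

\paragraph{Poles outside the domain}
We use the following basis in place of the monomials.

\begin{lemma}[Cauchy basis]\label{lem:cauchy}
Let $D,\Sigma$ be disjoint finite subsets of a field $E$ with $|D|=|\Sigma|$. The functions $u\mapsto 1/(u-\sigma)$, for $\sigma\in\Sigma$, form a basis of $E^D$.
\end{lemma}
\begin{proof}
Suppose that $\sum_\sigma c_\sigma/(u-\sigma)=0$ for all $u\in D$. The polynomial $\sum_\sigma c_\sigma\prod_{\sigma'\ne\sigma}(U-\sigma')$ has degree less than $|D|$ and vanishes on $D$, so it is zero. Substituting $U=\sigma$ gives $c_\sigma=0$. Thus the $|D|$ functions are independent.
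\end{proof}

\subsection{Dispersers}

A \emph{$(k,d,\epsilon)$-disperser} is a $d$-regular bipartite multigraph with $k$ vertices on each side, in which any set of more than $\epsilon k$ left vertices is joined by an edge to any set of more than $\epsilon k$ right vertices. The next fact is standard (see, e.g., \cite{RT00}), and Appendix~\ref{sec:appendix} includes a proof.

\begin{lemma}\label{lem:disperser}
For all $k\ge1$, $0<\epsilon<1$ and integers $d\ge(2/\epsilon)\ln(e/\epsilon)$, a $(k,d,\epsilon)$-disperser exists.
\end{lemma}

\subsection{Two base schemes}

The first base scheme is the elementary one of~\cite{CGKS98}. The client picks a uniform $r\in K^X$, sends $r$ to $\A$, and sends $r+e_x$ to $\B$, where $e_x$ is the indicator of $x$. Each server returns the inner product of its query with $f$, and the client subtracts the two answers. The upload is $|X|\lceil\log|K|\rceil$ and the answer length is $1$. Since $\ell_\A=-1$ and $\ell_\B=1$ are constants, the width is $1$.

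The second is the only external result that our proofs use.

\begin{theorem}[{\cite[Theorems 11 and 22]{BPP26}}]\label{thm:bpp}
For every $m\ge2$ there are a prime $p$ and a scheme over $\F_p$ for $\{0,1\}^m$ whose upload and download are both at most $2^{O(\log^2m)}$ bits. In particular, its width is at most $2^{O(\log^2m)}$.
\end{theorem}

To match this with Definition~\ref{def:scheme}, recall identity~(1) of~\cite{BPP26}. It reads
\[
f(x)=a_f(\tau)+\sum_Tc_{f,T}(\rho)(-1)^{\sum_{i\in T}u_i},
\]
where $\tau$ and $\rho$ are the two queries, the string $u$ is known to the client, and $a_f$ and $c_{f,T}$ are linear in $f$.

\section{The Product Theorem}\label{sec:product}

We now state our main technical result. It helps to think of $s$, $d$ and $\epsilon$ as fixed while $k$ grows. When $s$ is large compared with $d\log w$, the dominant factor in the answer length is $2^{\epsilon ks}=N^\epsilon$.

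\begin{theorem}[Product theorem]\label{thm:product}
Let $K$ be a finite field, let $s,k,d$ be positive integers, and let $0<\epsilon<1$. Suppose that
\begin{itemize}
\item there is a scheme over $K$ for $2^{2s}$ records with upload $G$ and width at most $w$, and
\item there is a $(k,d,\epsilon)$-disperser.
\end{itemize}
Then there is a scheme over $K$ for $2^{ks}$ records with upload $ks+kdG$ and answer length at most
\begin{equation}\label{eq:product}
(s+1)\cdot 2^{\epsilon ks}\cdot\big(2d\,w^{d}\big)^{k}.
\end{equation}
\end{theorem}

The rest of this section proves the theorem.

\subsection{The queries}

Let $E$ be the smallest extension of $K$ with at least $2^{s+1}$ elements. Its degree over $K$ is at most $s+1$. Fix disjoint sets $D,\Sigma\subset E$ of size $2^s$ each. Identify $D$ with $\{0,1\}^s$ in an arbitrary way, so that bitwise addition $\oplus$ is defined on $D^k$. This operation is unrelated to the arithmetic of $E$.

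By Lemma~\ref{lem:field} we may regard the given scheme $(\Omega,q_S,\ell_S,a_S)$ as a scheme over $E$ for $D\times D$. We build a scheme over $E$ for $D^k$, and return to $K$ at the end.

Let $H$ be the set of the $kd$ edges of the disperser, with both sides labelled by $[k]$. We write $e=(i,j)$ when $e$ joins left vertex $i$ to right vertex $j$. Parallel edges count as distinct.

\begin{protocol}[Queries for the index $x\in D^k$]\label{prot:queries}~
\begin{enumerate}
\item Pick $z\in D^k$ uniformly and set $y=x\oplus z$.
\item For each edge $e=(i,j)$, pick an independent $\omega_e\in\Omega$. Set $\xi_e=(z_i,y_j)$ and $q_{S,e}=q_S(\xi_e,\omega_e)$ for $S\in\{\A,\B\}$.
\item Send $Q_\A=\big(z,(q_{\A,e})_{e\in H}\big)$ to $\A$, and $Q_\B=\big(y,(q_{\B,e})_{e\in H}\big)$ to $\B$.
\end{enumerate}
\end{protocol}

Each query has $ks+kdG$ bits.

\begin{lemma}[Privacy]\label{lem:privacy}
The distributions of $Q_\A$ and of $Q_\B$ do not depend on $x$.
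\end{lemma}
\begin{proof}
Fix $x$. The vector $z$ is uniform. Conditioned on $z$, all the indices $\xi_e$ are fixed and the strings $q_{\A,e}$ are independent. By the privacy of the base scheme, each of them has a distribution that does not depend on $\xi_e$. This proves the claim for $Q_\A$. The vector $y$ is also uniform, and together with $x$ it determines $z$. So the same argument applies to $Q_\B$.
\end{proof}

\subsection{A partition of unity}

Below, a \emph{quantity} is an $E$-valued function of $x$ and of the client's coins $z,(\omega_e)_{e\in H}$. For $\sigma,\tau\in\Sigma^k$ define the quantity
\[
W_{\sigma,\tau}=\prod_{i\in[k]}\frac1{z_i-\sigma_i}\ \prod_{j\in[k]}\frac1{y_j-\tau_j}.
\]
By Lemma~\ref{lem:cauchy}, applied in each of the $2k$ coordinates, these form a basis for the functions of $(z,y)\in D^k\times D^k$. So every database $f:D^k\to E$ has a unique expansion
\begin{equation}\label{eq:expansion}
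f(x)=f(z\oplus y)=\sum_{\sigma,\tau\in\Sigma^k}c_{\sigma,\tau}(f)\,W_{\sigma,\tau},
\end{equation}
and its coefficients $c_{\sigma,\tau}(f)$ are linear in $f$.

Fix $\sigma$ and $\tau$. For an edge $e=(i,j)$, let $g_e:D\times D\to E$ be the small database
\[
g_e(u,v)=\frac1{(u-\sigma_i)(v-\tau_j)},
\]
and put
\[
\alpha_e=\inp{\ell_\A(\xi_e,\omega_e),\,a_\A(q_{\A,e},g_e)},\qquad
\beta_e=\inp{\ell_\B(\xi_e,\omega_e),\,a_\B(q_{\B,e},g_e)},\qquad
\kappa_e=(z_i-\sigma_i)(y_j-\tau_j).
\]
Correctness of the base scheme gives $\alpha_e+\beta_e=g_e(\xi_e)=1/\kappa_e$. Hence
\begin{equation}\label{eq:unity}
\kappa_e\alpha_e+\kappa_e\beta_e=1 .
\end{equation}
For $C\subseteq H$ let
\[
T_C=\prod_{e\in C}\kappa_e\alpha_e\ \prod_{e\notin C}\kappa_e\beta_e .
\]
Multiplying~\eqref{eq:unity} over all edges, we obtain
\begin{equation}\label{eq:sum}
\sum_{C\subseteq H}T_C=1 .
\end{equation}
Equation~\eqref{eq:unity} also lets us write $T_C$ in two ways, each involving the answers of only one server:
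\begin{align}
T_C&=\prod_{e\in C}\kappa_e\alpha_e\ \prod_{e\notin C}(1-\kappa_e\alpha_e),\label{eq:Aform}\\
T_C&=\prod_{e\in C}(1-\kappa_e\beta_e)\ \prod_{e\notin C}\kappa_e\beta_e.\label{eq:Bform}
\end{align}

Let $J(C)$ be the set of right vertices that meet no edge of $C$. Let $I(C)$ be the set of left vertices that meet no edge of $H\setminus C$.

\begin{lemma}\label{lem:dichotomy}
For every $C\subseteq H$, either $|J(C)|\le\epsilon k$ or $|I(C)|\le\epsilon k$.
\end{lemma}
\begin{proof}
Every edge that meets $I(C)$ lies in $C$, and no edge that meets $J(C)$ does. So no edge joins the two sets, and the disperser property applies.
\end{proof}

\subsection{Assigning the terms to the servers}

We now fix the coefficients that the client will use. They will not depend on $\sigma$, $\tau$ or $C$, which is what allows a server to add up all of its terms before answering.

Let $\varphi_1,\dots,\varphi_w$ be functions on $(D\times D)\times\Omega$ whose span contains $1$ and the coordinates of $\ell_\A$. Let $\Lambda_\A$ be the list of all quantities
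\begin{equation}\label{eq:lambda}
\prod_{j\in J}[y_j=\eta_j]\ \prod_{j\in[k]\setminus J}y_j^{\,m_j}\ \prod_{e\in H}\varphi_{t_e}(\xi_e,\omega_e),
\end{equation}
where $J\subseteq[k]$ has size at most $\epsilon k$, $\eta_j\in D$, $0\le m_j<d$ and $t_e\in[w]$. Define $\Lambda_\B$ in the same way, with $z$ in place of $y$ and $\ell_\B$ in place of $\ell_\A$. Counting the choices gives
\begin{equation}\label{eq:count}
|\Lambda_\A|,\ |\Lambda_\B|\ \le\ 2^k\cdot2^{\epsilon ks}\cdot d^k\cdot w^{kd}.
\end{equation}

Call a quantity \emph{$S$-simple} if it equals $\sum_{\lambda\in\Lambda_S}\lambda\cdot h_\lambda(Q_S)$ for some $E$-valued functions $h_\lambda$ of the query $Q_S$. A sum of $S$-simple quantities is $S$-simple.

\begin{lemma}[Cancelling the poles]\label{lem:simple}
If $|J(C)|\le\epsilon k$, then $W_{\sigma,\tau}T_C$ is $\A$-simple. If $|I(C)|\le\epsilon k$, then $W_{\sigma,\tau}T_C$ is $\B$-simple.
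\end{lemma}
\begin{proof}
Assume that $J=J(C)$ has size at most $\epsilon k$, and abbreviate $\varphi_{e,t}=\varphi_t(\xi_e,\omega_e)$. By the choice of the functions $\varphi_t$ we can write
\[
1=\sum_{t=1}^w\nu_t\,\varphi_{e,t}\qquad\text{and}\qquad\alpha_e=\sum_{t=1}^w\gamma_{e,t}\,\varphi_{e,t}.
\]
Here the $\nu_t$ are constants. Each $\gamma_{e,t}$ is a fixed linear combination of the entries of $a_\A(q_{\A,e},g_e)$, so it is a function of $Q_\A$.

Consider the factor of~\eqref{eq:Aform} that belongs to an edge $e=(i,j)$. It equals
\[
(y_j-\tau_j)\sum_t(z_i-\sigma_i)\gamma_{e,t}\,\varphi_{e,t}\quad\text{if }e\in C,
\qquad
\sum_t\big(\nu_t-(y_j-\tau_j)(z_i-\sigma_i)\gamma_{e,t}\big)\,\varphi_{e,t}\quad\text{if }e\notin C.
\]
Since $z$ is part of $Q_\A$, in both cases this is a linear form in $\varphi_{e,1},\dots,\varphi_{e,w}$. Its coefficients are polynomials of degree at most $1$ in $y_j$, and these polynomials are determined by $Q_\A$.

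Every right vertex $j\notin J$ meets an edge of $C$. Choose one such edge, and cancel its factor $y_j-\tau_j$ against the factor $1/(y_j-\tau_j)$ of $W_{\sigma,\tau}$. The variable $y_j$ then appears, outside the $\varphi_{e,t}$, only in the factors of the other $d-1$ edges at $j$.

Now expand the product. The factor $\prod_i1/(z_i-\sigma_i)$ is a function of $Q_\A$. So $W_{\sigma,\tau}T_C$ is a sum of terms of the form
\[
h(Q_\A)\cdot\prod_{j\in J}\frac{y_j^{\,m_j}}{y_j-\tau_j}\ \prod_{j\notin J}y_j^{\,m_j}\ \prod_{e\in H}\varphi_{e,t_e},
\]
with $m_j<d$ for every $j\notin J$. For $j\in J$, substitute
\[
\frac{y_j^{\,m_j}}{y_j-\tau_j}=\sum_{\eta\in D}\frac{\eta^{m_j}}{\eta-\tau_j}\,[y_j=\eta].
\]
Every resulting term is a function of $Q_\A$ times a quantity of the form~\eqref{eq:lambda}. This proves the first claim.

The second claim follows from~\eqref{eq:Bform} by the same argument. One exchanges $\A$ with $\B$, $y$ with $z$, $\tau$ with $\sigma$, and $C$ with $H\setminus C$.
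\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By~\eqref{eq:sum} we have $W_{\sigma,\tau}=\sum_CW_{\sigma,\tau}T_C$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:simple}, each summand is $\A$-simple or $\B$-simple. So there are functions $h^{\sigma,\tau}_{S,\lambda}$, which do not depend on the database, such that
\begin{equation}\label{eq:Wsplit}
W_{\sigma,\tau}=\sum_{S\in\{\A,\B\}}\ \sum_{\lambda\in\Lambda_S}\lambda\cdot h^{\sigma,\tau}_{S,\lambda}(Q_S).
\end{equation}
Server $S$ answers with the vector
\[
\Big(\sum_{\sigma,\tau\in\Sigma^k}c_{\sigma,\tau}(f)\,h^{\sigma,\tau}_{S,\lambda}(Q_S)\Big)_{\lambda\in\Lambda_S},
\]
which is linear in $f$. The client knows the value of every $\lambda$. It multiplies each entry by the corresponding $\lambda$ and adds up the results from both servers. By~\eqref{eq:expansion} and~\eqref{eq:Wsplit}, the sum is $f(x)$.

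Privacy is Lemma~\ref{lem:privacy}, and the answer length over $E$ is bounded by~\eqref{eq:count}. Returning to $K$ by Lemma~\ref{lem:field} multiplies it by at most $s+1$, which gives~\eqref{eq:product}.
\end{proof}

\begin{remark}
The servers never send their answers in the small schemes. Those answers concern the fixed databases $g_e$, and serve only as ingredients in the functions $h^{\sigma,\tau}_{S,\lambda}$. This is why~\eqref{eq:product} depends on the width of the base scheme rather than on its answer length.
\end{remark}

\section{Trading Download for Upload}\label{sec:tradeoff}

We first set the parameters of Theorem~\ref{thm:product} for a target download of about $N^{1/R}$.

\begin{lemma}\label{lem:params}
Let $R\ge2$ and $d=\lceil8R\ln(4eR)\rceil$. Suppose that there is a scheme over $K$ for $2^{2s}$ records with upload $G$ and width at most $w$, where
\begin{equation}\label{eq:condition}
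s\ \ge\ 4R\,\big(\log(2d)+d\log w\big).
\end{equation}
Then for every $n\ge s$ there is a scheme over $K$ for $2^n$ records with upload at most $2n(1+dG/s)$ and answer length at most $(s+1)2^{n/R}$.
\end{lemma}
\begin{proof}
Let $\epsilon=1/(4R)$ and $k=\lceil n/s\rceil$, so that $n\le ks\le2n$. Lemma~\ref{lem:disperser} provides a $(k,d,\epsilon)$-disperser. Theorem~\ref{thm:product} then gives upload $ks+kdG\le2n(1+dG/s)$.

Condition~\eqref{eq:condition} says that $2d\,w^d\le2^{s/(4R)}$. So~\eqref{eq:product} is at most
\[
(s+1)\,2^{ks/(4R)}\,2^{ks/(4R)}\le(s+1)\,2^{n/R}.\qedhere
\]
\end{proof}

\subsection{The main trade-off}

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $c$ such that the following holds for all $n\ge2$ and $R\ge2$. There is a one-round two-server PIR scheme for $N=2^n$ bits, linear over a prime field, with perfect correctness and perfect privacy, in which
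\[
\text{upload}\ \le\ n\cdot2^{c\log^2R}\qquad\text{and}\qquad\text{download}\ \le\ 2^{n/R}\cdot2^{c\log^2R}.
\]
\end{theorem}
\begin{proof}
Let $s=\lceil MR^3\rceil$, where $M\ge2$ is an absolute constant chosen below. Take the scheme of Theorem~\ref{thm:bpp} with $m=2s$. Its upload $G$, its width $w$ and the quantity $\lceil\log p\rceil$ are all at most $2^{O(\log^2(MR))}$.

Since $d=O(R\log R)$, the right-hand side of~\eqref{eq:condition} is
\[
O\big(R^2\log R\cdot\log^2(MR)\big)=O\big(R^3\log^2M\big),
\]
with an absolute implied constant. So~\eqref{eq:condition} holds for all $R\ge2$ once $M$ is large enough. Fix such an $M$. Now $s$, $d$, $G$ and $\lceil\log p\rceil$ are all at most $2^{O(\log^2R)}$.

If $n\ge s$, Lemma~\ref{lem:params} gives the stated bounds. If $n<s$, we apply Theorem~\ref{thm:bpp} directly, at a cost of $2^{O(\log^2n)}\le2^{O(\log^2R)}$ bits in each direction.
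\end{proof}

Two settings of $R$ are worth recording.

\begin{example}[Polylogarithmic upload]\label{ex:polylog}
For every fixed $\gamma>0$ and all large $N$, there is a two-server scheme with upload $(\log N)^{1+\gamma}$ and download $N^{2^{-\Omega(\sqrt{\log\log N})}}$.
\end{example}
\begin{proof}
Take $R=2^{\sqrt{(\gamma/c)\log n}}$, so that $2^{c\log^2R}=n^\gamma$. The upload is at most $n^{1+\gamma}$. For large $n$ we have $n^\gamma\le2^{n/R}$, so the download is at most $N^{2/R}$.
\end{proof}

\begin{example}[Nearly logarithmic upload]
For every fixed $b\ge1$ there is a two-server scheme with upload $\log N\cdot2^{O((\log\log\log N)^2)}$ and download $N^{O(1/(\log\log N)^b)}$.
\end{example}
\begin{proof}
Take $R=(\log n)^b$.
\end{proof}

\subsection{Arbitrary fields}

The field in Theorem~\ref{thm:main} is dictated by Theorem~\ref{thm:bpp}. With the elementary base scheme we get a weaker trade-off, which holds over every finite field and relies on no external result.

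\begin{theorem}\label{thm:anyfield}
Fix a finite field $K$. For all $n\ge2$ and $R\ge2$ there is a scheme over $K$ for $2^n$ records with upload $n\cdot2^{O(R\log R)}$ and answer length $O(R\log R)\cdot2^{n/R}$.
\end{theorem}
\begin{proof}
The elementary scheme has width $1$, so~\eqref{eq:condition} holds with $s=\lceil4R\log(2d)\rceil=O(R\log R)$. Its upload on $2^{2s}$ records is $O(2^{2s})$. Apply Lemma~\ref{lem:params} if $n\ge s$, and use the elementary scheme itself if $n<s$.
\end{proof}

For $R=\sqrt{n/\log n}$ the total communication is $2^{O(\sqrt{n\log n})}$. This recovers the bound of~\cite{DG16} over every finite field, without matching vectors.

\subsection{A reduction for lower bounds}

For fixed $R\ge2$, let $g(R)$ be the infimum of all $g$ with the following property: for all large $n$ there is a linear scheme for $2^n$ records, over some finite field, with upload at most $gn$ and download $O(2^{n/R})$ bits. Theorem~\ref{thm:main} shows that $g(R)\le2^{O(\log^2R)}$.

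\begin{corollary}\label{cor:transfer}
If for every $n$ there is a linear two-server scheme for $2^n$ records with total communication $\poly(n)$, then $g(R)\le\poly(R)$.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with the assumed scheme as the base. For $s=\lceil MR^3\rceil$, its upload and width are now $\poly(MR)$. So~\eqref{eq:condition} again holds for a suitable constant $M$, and Lemma~\ref{lem:params} gives upload $\poly(R)\cdot n$.
\end{proof}

\paragraph{Discussion}
One would like to apply Theorem~\ref{thm:product} recursively and reach polylogarithmic download. The obstacle is the factor $w^{kd}$ in~\eqref{eq:product}. Every block contributes coefficient vectors of its own, so the width of the product is exponential in $k$. In Theorem~\ref{thm:main} we absorb this factor by making the blocks long, and we do not know how to avoid it. We also do not know whether $g(R)$ is polynomial in $R$.

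\section{Colluding Servers}\label{sec:collusion}

A PIR scheme is \emph{$t$-private} if the joint distribution of any $t$ of its queries is independent of the index. The transformation of~\cite{BIW10} makes a two-server scheme $t$-private by using $2^t$ servers. We use only $t+1$, by retrieving the answer of one server privately from the others. Treating a server's answers as a new database is a familiar form of recursion in PIR (cf.~\cite{Amb97}). It is efficient here because the queries are short.

\begin{theorem}\label{thm:collusion}
For every fixed $t\ge1$ there is a function $u_t(R)=2^{O((\log R)^{2^t})}$ such that the following holds. For all $n\ge2$ and $R\ge2$ there is a one-round, perfectly correct, $t$-private PIR scheme for $2^n$ bits with $t+1$ servers, upload at most $n\cdot u_t(R)$, and download at most $2^{n/R}\cdot u_t(R)$.
\end{theorem}
\begin{proof}
The case $t=1$ is Theorem~\ref{thm:main}. Assume the statement for $t$. We build a $(t+1)$-private scheme with $t+2$ servers.

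Take the two-server scheme with parameter $2R$. It has upload $G\le n\,u_1(2R)$ and download $\Delta\le2^{n/(2R)}u_1(2R)$. One server plays $\A$. Each of the other $t+1$ servers can compute the table of the answers of $\B$ to all $2^G$ queries. We view this table as $\Delta$ databases of $2^G$ bits each.

The client retrieves entry $Q_\B$ of all these databases from the $t+1$ servers, using the $t$-private scheme with parameter $R'=2R\,u_1(2R)$ and fresh coins. Queries do not depend on the database, so one tuple of queries serves all $\Delta$ retrievals.

The upload is at most $G\,u_t(R')$. Since $G/R'\le n/(2R)$, the download is at most
\[
\Delta\cdot2^{G/R'}u_t(R')\ \le\ 2^{n/R}\,u_1(2R)\,u_t(R').
\]
So we may take $u_{t+1}(R)=u_1(2R)\,u_t(R')$. As $\log R'=O(\log^2R)$, this is $2^{O((\log R)^{2^{t+1}})}$.

For privacy, consider a coalition of $t+1$ servers. If it excludes $\A$, its view is a randomized function of $Q_\B$, and $Q_\B$ is independent of $x$. Otherwise it sees $Q_\A$ and $t$ queries of the inner scheme. Conditioned on any value of $(Q_\A,Q_\B)$, those $t$ queries have the same fixed distribution. So the joint view is independent of $x$ in this case too.
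\end{proof}

\begin{example}
For all fixed $t\ge1$ and $\gamma>0$, and all large $N$, there is a $t$-private scheme with $t+1$ servers, upload $(\log N)^{1+\gamma}$ and download $N^{o(1)}$.
\end{example}
\begin{proof}
Take $\log R=\delta(\log n)^{2^{-t}}$, where the constant $\delta>0$ is small enough that $u_t(R)\le n^\gamma$. Then $R\to\infty$, and the download is at most $N^{1/R}n^\gamma$.
\end{proof}

\appendix

\section{Proofs of Lemma~\ref{lem:field} and Lemma~\ref{lem:disperser}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
In both parts we keep the queries, so the upload and the privacy are unchanged.

For the first part, keep the maps $\ell_S$ and extend each $a_S$ to be $E$-linear in the database. Both sides of the correctness identity are then $E$-linear in $f$. They agree on the indicator functions of points, which span $E^X$.

For the second part, fix a basis $\theta_1,\dots,\theta_m$ of $E$ over $K$, and a $K$-linear map $\pi:E\to K$ with $\pi(1)=1$. Given $f\in K^X$, a server writes the $r$-th entry of its answer as $\sum_ta_{r,t}\theta_t$ with $a_{r,t}\in K$, and sends all the $a_{r,t}$. These are $K$-linear in $f$. Applying $\pi$ to the correctness identity expresses $f(x)=\pi(f(x))$ as a linear combination of the $a_{r,t}$ of the two servers. The coefficient of $a_{r,t}$ is $\pi(\ell_{S,r}\theta_t)\in K$, where $\ell_{S,r}$ is the $r$-th entry of $\ell_S$.
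\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disperser}]
Take the union of $d$ independent uniform perfect matchings, and let $m=\lfloor\epsilon k\rfloor+1\le k$. It suffices to consider sets $I$ and $J$ of size exactly $m$.

Reveal the partners of the vertices of $I$ in one matching, one at a time. As long as none of them lies in $J$, the next one lies in $J$ with probability at least $m/k$. So the matching has no edge between $I$ and $J$ with probability at most $(1-m/k)^m\le e^{-m^2/k}$. The expected number of pairs $(I,J)$ with no edge between them is therefore at most
\[
\binom km^2e^{-dm^2/k}\ \le\ \exp\Big(m\big(2\ln(ek/m)-dm/k\big)\Big).
\]
Since $m/k>\epsilon$, we have $dm/k>d\epsilon\ge2\ln(e/\epsilon)>2\ln(ek/m)$. So the expectation is less than $1$, and some choice of the matchings is a disperser.
\end{proof}

\end{document}
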